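\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\Lip}{Lip}
\allowdisplaybreaks

\title[Nonlocal regularity in high and infinite dimension]{Nonlocal De Giorgi--Nash--Moser theory\\ in high and infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Quasilinear nonlocal operators, measurable kernels, weak Harnack inequality, H\"older regularity, dimension-free estimates, Wiener space}

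\begin{abstract}
We determine how the regularity theory for nonlocal operators with measurable kernels, modelled on the fractional $p$-Laplacian, depends on the dimension. If $sp<p-1$, a weak Harnack inequality and a H\"older estimate hold with constants independent of the dimension, and they extend to Wiener space. If $sp\ge p-1$, the best H\"older exponent tends to zero, and we find its rate of decay for every $p\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the role of the dimension in the regularity theory of integro-differential equations with rough coefficients. Fix $s\in(0,1)$, $p>1$ and $\Lambda\ge1$. We study weak solutions $u\in W^{s,p}(\R^n)$, in an open subset of $\R^n$, to
\begin{equation}\label{pb}
\cL u(x):={\rm P.V.}\int_{\R^n}K(x,y)|u(x)-u(y)|^{p-2}(u(x)-u(y))\dd y=0,
\end{equation}
where the kernel is symmetric, measurable, and satisfies
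\begin{equation}\label{hpK}
1\le K(x,y)|x-y|^{n+sp}\le\Lambda .
\end{equation}
Di Castro, Kuusi and Palatucci proved that solutions satisfy a Harnack inequality \cite{DKP14} and are H\"older continuous \cite{DKP16}. Their proofs use the Sobolev embedding and covering arguments, so both the constants and the H\"older exponent depend on $n$. We show that the number $\beta:=sp/(p-1)$ decides whether this dependence is real. Set
\[
\omega_n:=\begin{cases}
1&\text{if }\beta<1,\\
(1+\log n)^{-1/(p-1)}&\text{if }\beta=1,\\
n^{-\beta(\beta-1)/2}&\text{if }\beta>1.
\end{cases}
\]

Long-range effects are measured by the following version of the tail of \cite{DKP14}:
\[
\Tail(v;x_0,R):=\sup_{x\in B_{3R/4}(x_0)}\left[\frac{R^{sp}}{|\mathbb S^{n-1}|}\int_{\R^n\setminus B_R(x_0)}\frac{|v(y)|^{p-1}}{|x-y|^{n+sp}}\dd y\right]^{\frac1{p-1}}.
\]
For fixed $n$ it is comparable to the original one. With this normalization it is at most $C(s,p)\|v\|_{L^\infty}$ in every dimension.

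\begin{thm}[\bf H\"older estimate]\label{thmH}
Let $u$ be a weak solution to \eqref{pb} in $B_R\equiv B_R(x_0)$, bounded in $B_R$. Then, for $x,y\in B_{R/2}$,
\[
|u(x)-u(y)|\le\frac{C}{\omega_n}\left(\frac{\sqrt n\,|x-y|}{R}\right)^{c\,\omega_n}\Big(\|u\|_{L^\infty(B_R)}+\Tail(u;x_0,R)\Big),
\]
where $c,C>0$ depend only on $s$, $p$ and $\Lambda$.
\end{thm}

Let $\alpha_n$ be the supremum of those $\alpha\in[0,1]$ such that, for all kernels satisfying \eqref{hpK}, all bounded weak solutions in $B_1\subset\R^n$ belong to $C^{0,\alpha}_{\rm loc}(B_1)$. Theorem~\ref{thmH} gives $\alpha_n\ge c\,\omega_n$. The next result shows that the threshold $\beta=1$ and the unusual power $\beta(\beta-1)/2$ are correct.

\begin{thm}[\bf Optimality]\label{thmO}
Let $\Lambda>1$ and $\delta\in(0,1)$. There is $C=C(s,p,\Lambda,\delta)$ such that
\[
\alpha_n\le C\,\omega_n^{1-\delta}\quad\text{if }1\le\beta\le2,\qquad\qquad \alpha_n\le C\,n^{\delta-1}\quad\text{if }\beta>2 .
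\]
In particular, $\inf_n\alpha_n>0$ if and only if $sp<p-1$.
\end{thm}

Since $\beta<2$ whenever $p\ge2$, this settles the rate of decay in the whole degenerate range. In the linear case $p=2$, for any $\Lambda>1$, we obtain
\[
\alpha_n\asymp1\ \ (s<\tfrac12),\qquad \alpha_n=(\log n)^{-1+o(1)}\ \ (s=\tfrac12),\qquad \alpha_n=n^{-s(2s-1)+o(1)}\ \ (s>\tfrac12).
\]

Below the threshold, supersolutions also obey a dimension-free estimate.

\begin{thm}[\bf Dimension-free weak Harnack inequality]\label{thmW}
Let $sp<p-1$ and $0<q<p-1$. Let $u$ be a weak supersolution to \eqref{pb} in $B_R\equiv B_R(x_0)$ with $u\ge0$ in $B_R$. Then, for $0<r\le R/2$,
\[
\left(\fint_{r/2}^{r}\fint_{\partial B_\rho}u^q\dd S\dd\rho\right)^{\frac1q}\le C\operatorname*{ess\,inf}_{B_{r/\sqrt n}}u+C\left(\frac rR\right)^{\frac{sp}{p-1}}\Tail(u_-;x_0,R),
\]
where $C$ depends only on $s$, $p$, $q$ and $\Lambda$.
\end{thm}

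Apart from the endpoint, $q<p-1$ is the intersection over all $n$ of the ranges $q<(p-1)n/(n-sp)$ in \cite[Theorem 1.2]{DKP14}. The passage to a smaller ball is natural: for the fractional Laplacian itself, the Poisson kernel shows that the Harnack constant on $B_{R/2}$ grows exponentially with $n$.

When $sp<p-1$ our proofs use neither volume doubling nor a Sobolev inequality. They therefore give a De Giorgi theorem in infinite dimension. In the next statement $(X,m,d)$ is either Wiener space with the Cameron--Martin distance, or a complete Riemannian manifold with a probability measure $e^{-V}{\rm dvol}$ such that ${\rm Ric}+\nabla^2V\ge0$. We write $P_\tau$ for its diffusion semigroup. The operator $\cL$ is the analogue of \eqref{pb} with measurable coefficient between $1$ and $\Lambda$, defined in Section~\ref{sec2}.

\begin{thm}[\bf Regularity in infinite dimension]\label{thmI}
Let $sp<p-1$, and let $u$ have finite energy on $X$.

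{\rm (i)} If $u$ is bounded and $\cL u=f\in L^\infty(m)$, then $u$ has a version such that
\[
|u(x)-u(y)|\le C\big(\|u\|_\infty+\|f\|_\infty^{1/(p-1)}\big)\,d(x,y)^\alpha\qquad\text{for all }x,y\in X.
\]

{\rm (ii)} If $u\ge0$, $\cL u\ge-k^{p-1}$ with a constant $k\ge0$, and $0<q<p-1$, then
\[
\left(\int_{1/2}^1P_\tau(u^q)(x)\dd\tau\right)^{\frac1q}\le C\,(u(x)+k)\qquad\text{for a.e. }x.
\]
Here $\alpha>0$ and $C$ depend only on $s$, $p$, $\Lambda$ and, in {\rm(ii)}, on $q$.
\end{thm}

For instance, the resolvent $(I+\cL)^{-1}$ maps bounded measurable functions to H\"older continuous ones. Local versions are given in Propositions~\ref{propH} and~\ref{propW}.

Some questions remain open. For $\beta>2$, which requires $p<2$, we prove that $\alpha_n$ decays polynomially, but our two powers do not match. We do not prove a converse to Theorem~\ref{thmI}. Our constants are not uniform as $s\to1$.

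\medskip
Let us discuss earlier work. For $p=2$, Harnack and H\"older estimates for measurable kernels go back to \cite{BL02,CK03,Sil06,Kas09}; more general kernels and spaces are treated in \cite{DK20,CKW19}. The nonlinear theory was continued in \cite{Lin16,Coz17}, among many others. All these results are set in spaces with a doubling measure, and their constants depend on the dimension or on the doubling constant. For constant coefficients much more is known, including Lipschitz and $C^{1,\alpha}$ estimates \cite{BT25,GJS25}; the threshold $sp=p-1$ also appears in \cite{BT25}. For second order equations, the dependence of the H\"older exponent on the ellipticity is studied in \cite{Gue26}, and a dimension-free gradient exponent for the $p$-Laplacian is obtained in \cite{LO26}. Dimension-free Harnack inequalities under curvature bounds are due to Wang \cite{Wan97}. They are not stable under measurable changes of the coefficients, and we apply them only to the reference semigroup. We are not aware of earlier dimension-free or infinite-dimensional estimates of the above kind for measurable kernels.

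We borrow two further ideas. The first is that long jumps into a set where the solution is large help a barrier argument \cite{BL02,Sil06,IMS16}. The second is the use of exponential test functions with a heat kernel weight, in the tradition of Nash \cite{Nas58}. What is new is that our barriers are heat regularizations of level sets of the solution itself. Moreover, we do not reduce the oscillation on shrinking balls. Instead we squeeze the solution between two globally defined smooth functions.

The threshold has a simple heuristic explanation. A jump of length $\ell$ moves a given coordinate by only about $\ell/\sqrt n$, and a bounded change of the kernel biases it by no more than that. These biases are summable over all scales exactly when $\beta<1$. When $\beta\ge1$, the symmetry of $K$ cancels the bias at distance $R$ from a point only for $\ell\lesssim R/\sqrt n$. The longer jumps can then trap the motion in a cone.

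\medskip
Section~\ref{sec2} fixes the framework. Section~\ref{sec3} contains the expansion of positivity, from which the H\"older estimates are derived in Section~\ref{sec4}. The weak Harnack inequality is proved in Section~\ref{sec5}, and Theorem~\ref{thmO} in Section~\ref{sec6}.

\section{Preliminaries}\label{sec2}

We treat all spaces together by writing the kernel as a superposition of heat kernels. Let $(X,m)$ be a $\sigma$-finite standard Borel measure space, and let $d$ be a distance on $X$, possibly taking the value $+\infty$. Let $(P_\tau)_{\tau>0}$ be a measurable semigroup of Markov kernels, symmetric with respect to $m$. We assume that
\begin{align}
P_\tau f(y)&\le (P_\tau f(x))^{1/r}\exp\Big(\frac{d(x,y)^2}{2(r-1)\tau}\Big),\label{H1}\\
P_\tau\big(x,\{|g-P_\tau g(x)|>\lambda\}\big)&\le2e^{-\lambda^2/(2\tau)}\label{H2}
\end{align}
for all $x,y\in X$, $\tau,\lambda>0$, $r>1$, all Borel $f:X\to[0,1]$, and all bounded Borel $g$ with $\Lip(g)\le1$.

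Let $Z$ denote a standard Gaussian vector or sequence. The assumptions hold in the following cases.
\begin{enumerate}
\item[(a)] $X=\R^n$ with Lebesgue measure and $P_\tau f(x)=\EE f(x+\sqrt\tau Z)$.
\item[(b)] Wiener space: $X=\R^{\mathbb N}$ with the standard Gaussian measure, $d(x,y)=\|x-y\|_{\ell^2}$ and $P_\tau f(x)=\EE f(e^{-\tau/2}x+\sqrt{1-e^{-\tau}}Z)$.
\item[(c)] The manifolds of Theorem~\ref{thmI}, with $P_\tau$ generated by $\frac12(\Delta-\nabla V\cdot\nabla)$.
\end{enumerate}
In (a) and (b), \eqref{H1} follows from the Cameron--Martin formula and H\"older's inequality, and \eqref{H2} is Gaussian concentration \cite[Section 4.5]{Bog98}. In (c), \eqref{H1} is Wang's inequality, and \eqref{H2} follows from the local logarithmic Sobolev inequality by Herbst's argument \cite[Sections 5.4--5.6]{BGL14}.

Put $\sigma:=sp$, $\phi(t):=|t|^{p-2}t$ and $\delta g:=g(x)-g(y)$. Define
\[
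J_t(x,\dd y):=\int_t^\infty P_\tau(x,\dd y)\frac{\dd\tau}{\tau^{1+\sigma/2}},\qquad J:=J_0,
\]
so that $J_t(x,X)=\frac2\sigma t^{-\sigma/2}$. Given a symmetric Borel function $a:X\times X\to[1,\Lambda]$, the operator $\cL$ is defined through the form
\[
\cE(u,\eta):=\frac12\iint\phi(\delta u)\,\delta\eta\;a(x,y)\,J(x,\dd y)\,m(\dd x).
\]
In case (a), $J(x,\dd y)=j_n|x-y|^{-n-\sigma}\dd y$ for a constant $j_n$. Taking $a=K|x-y|^{n+\sigma}$ then gives the weak formulation of \eqref{pb}.

\begin{defn}
Let $m(\Omega)<\infty$. We write $u\in\cW(\Omega)$, and say that $u$ has finite energy, if $\int_\Omega\int_X|\delta u|^pJ(x,\dd y)\,m(\dd x)<\infty$. Such a function is a \emph{supersolution in $\Omega$ with datum $F\ge0$} if
\[
\cE(u,\eta)\ge-\int F\eta\dd m
\]
for every bounded nonnegative $\eta\in\cW(\Omega)$ vanishing outside $\Omega$. It is a \emph{solution with datum $F$} if both $u$ and $-u$ are supersolutions with datum $F$. This is the case when $\cL u=f$ and $|f|\le F$.
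\end{defn}

Replacing $(P_\tau,d)$ by $(P_{t\tau},d/\sqrt t)$ preserves \eqref{H1} and \eqref{H2}, and multiplies $J$ and $F$ by $t^{\sigma/2}$. We call this \emph{rescaling by $t$}. In $\R^n$ it is a dilation.

\subsection{Notation}
Constants $c,C>0$ may change from line to line. They depend on $s,p,\Lambda$ and on the auxiliary exponents at hand, but never on $n$ or on the space. We write $A\asymp B$ for $cB\le A\le CB$.

Let $\psi(\tau):=\min\{\tau^{1/2},\tau^{s/4}\}$. We measure smoothness at scale $t$ by the seminorm
\[
[g]_t:=\sqrt t\,\Lip(g)+\sup_{x,\tau}\frac{\|g-g(x)\|_{L^p(P_\tau(x,\cdot))}}{\psi(\tau/t)} .
\]
Since $\tau^{-s/4}\psi(\tau)$ is nondecreasing,
\begin{equation}\label{scale}
[g]_{t'}\le(t'/t)^{s/4}[g]_t\qquad\text{for }t'\le t.
\end{equation}
If $[g]_1<\infty$, then $g\in\cW(\Omega)$ whenever $m(\Omega)<\infty$, and
\begin{equation}\label{N}
\int|\delta g|^{p-1}J_t(x,\dd y)\le[g]_1^{p-1}N(t),\qquad N(t):=\int_t^\infty\frac{\psi(\tau)^{p-1}}{\tau^{1+\sigma/2}}\dd\tau .
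\end{equation}
Note that $N(0)<\infty$ exactly when $\beta<1$. For $0<t\le1$ we have $N(t)\asymp\log(e/t)$ if $\beta=1$, and $N(t)\asymp t^{(p-1-\sigma)/2}$ if $\beta>1$.

A \emph{cut-off for $\Omega$} is a Borel function $\chi:X\to[0,1]$ with $\chi=1$ outside $\Omega$ and $[\chi]_1<\infty$. In Sections \ref{sec3}--\ref{sec5}, constants may also depend on an upper bound for $[\chi]_1$. This is harmless. We only use $\chi\equiv0$ with $\Omega=X$, and cut-offs on $\R^n$ with $\Lip(\chi)\le4/\sqrt n$. For the latter, $[\chi]_1\le C$ because $\EE|Z|^p\le Cn^{p/2}$.

\subsection{Regularization of level sets}
Let $w$ be the probability density on $(\frac18,2)$ proportional to $\exp\big(-1/((\tau-\frac18)(2-\tau))\big)$, extended by zero. Every positive power of $w$ is Lipschitz. Define
\[
S_tf:=\int P_{t\tau}f\;w(\tau)\dd\tau .
\]

\begin{lemma}\label{lemS}
Let $f:X\to[0,1]$ be Borel and $\theta\in(0,1]$. Then
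\begin{enumerate}
\item[(i)] $[(S_tf)^\theta]_t\le C_\theta$;
\item[(ii)] $(S_1f(x_0))^{1+\theta}\le C_\theta\, S_1f(x)$ whenever $d(x,x_0)\le1$;
\item[(iii)] $\int f(y)J_{1/8}(x,\dd y)\ge c\,S_1f(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (iii) is clear. Part (ii) follows from \eqref{H1} with $r=1+\theta$ and Jensen's inequality.

For (i) we may take $t=1$. Optimizing \eqref{H1} in $r$ shows that $\sqrt{-\log P_\tau f}$ is $(2\tau)^{-1/2}$-Lipschitz. Since $z\mapsto e^{-\theta z^2}$ is $1$-Lipschitz, $(P_\tau f)^\theta$ is $\tau^{-1/2}$-Lipschitz. Now
\[
g(x):=(S_1f(x))^\theta=\big\|(P_rf(x))^\theta w(r)^\theta\big\|_{L^{1/\theta}(\dd r)},
\]
so $\Lip(g)\le\sqrt8$ by Minkowski's inequality. By the semigroup property,
\[
\|g\|_{L^{1/\theta}(P_\tau(x,\cdot))}=\big\|(P_rf(x))^\theta w(r-\tau)^\theta\big\|_{L^{1/\theta}(\dd r)} .
\]
This number differs from $g(x)$ by at most $C_\theta\tau$. By \eqref{H2}, it differs from $P_\tau g(x)$ by at most $C_\theta\sqrt\tau$. Another application of \eqref{H2} gives $\|g-g(x)\|_{L^p(P_\tau(x,\cdot))}\le C_\theta\sqrt\tau$ for $\tau\le1$. For $\tau\ge1$ we use $0\le g\le1$.
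\end{proof}

\subsection{Some elementary tools}
Distinguishing the cases $B\le2A_+$ and $B>2A_+$, we get
\begin{equation}\label{alg}
a\,\phi(A-B)\le2\Lambda A_+^{p-1}-(B/2)^{p-1}\qquad(A\in\R,\ B\ge0,\ 1\le a\le\Lambda).
\end{equation}

In $\R^n$ we have $J(x,\R^n\setminus B_\rho(x))=\frac2\sigma\rho^{-\sigma}\EE|Z|^\sigma\le C(\sqrt n/\rho)^\sigma$. Hence $j_n\le Cn^{\sigma/2}/|\mathbb S^{n-1}|$, and
\begin{equation}\label{tail}
\int_{\R^n\setminus B_R}|v(y)|^{p-1}J(x,\dd y)\le C\Big(\frac{\sqrt n}R\Big)^\sigma\Tail(v;0,R)^{p-1}\qquad(x\in B_{3R/4}).
\end{equation}
Finally, if $\tilde u=u$ in $B_R$ and $\eta$ vanishes outside $B_{3R/4}$, then
\begin{equation}\label{trunc}
\cE(\tilde u,\eta)-\cE(u,\eta)=\int\eta(x)\int_{\R^n\setminus B_R}\big[\phi(u(x)-\tilde u(y))-\phi(u(x)-u(y))\big]a\,J(x,\dd y)\dd x .
\end{equation}

\section{Towards a H\"older estimate: expansion of positivity}\label{sec3}

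When $\beta<1$, a supersolution can be compared directly with a barrier.

\begin{lemma}\label{lemC}
Let $\beta<1$, and let $u$ be a supersolution in $\Omega$ with datum $F$, bounded from below. Let $b$ be bounded, with $[b]_1<\infty$ and $b\le u$ a.e.\ outside $\Omega$. Suppose that $F$ is bounded on $\{b>u\}$ and that, for a.e.\ $x$ in this set,
\[
2^{1-p}\int(u-b)_+^{p-1}(y)\,J(x,\dd y)>2\Lambda\int(\delta b)_+^{p-1}J(x,\dd y)+F(x).
\]
Then $u\ge b$ a.e.
\end{lemma}

\begin{proof}
Test with $\eta=(b-u)_+$. By symmetry, $\cE(u,\eta)$ is the integral of $a\,\phi(\delta u)\,\delta\eta$ over the pairs with $\eta(x)>\eta(y)$. For these pairs $\delta u\le\delta b-(u-b)_+(y)$ and $\delta\eta\le\eta(x)$. Moreover, they include all pairs with $\eta(x)>0$ and $u(y)>b(y)$, and for those $\delta\eta=\eta(x)$. Thus \eqref{alg} gives
\[
0\le\int\eta(x)\Big[F(x)+\int\big(2\Lambda(\delta b)_+^{p-1}-2^{1-p}(u-b)_+^{p-1}(y)\big)J(x,\dd y)\Big]\dd m .
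\]
The positive terms are finite by \eqref{N}. The bracket is negative where $\eta>0$, so $\eta=0$ a.e.
\end{proof}

When $\beta\ge1$, the integral of $(\delta b)_+^{p-1}$ may diverge. The next lemma shows that in $\R^n$ it can be cut off at a scale $n$ times smaller than the one at which we observe the solution.

\begin{lemma}\label{lemG}
Let $X=\R^n$ and $\beta\ge1$. There is $K_0=K_0(s,p,\Lambda)$ with the following property. Let $\ell>0$, and let $u$ be a bounded supersolution in a ball $\Omega$ with datum $\ell^{p-1}$. Let $b$ be bounded, with $[b]_1\le\ell$ and $v:=b-u\le0$ a.e.\ outside $\Omega$. Let $0<t\le1$, $\tau_0:=t/n$, and suppose that
\begin{equation}\label{gain}
\int(\delta v)_+^{p-1}J_{\tau_0}(x,\dd y)\ge K_0\,\ell^{p-1}N(\tau_0)\qquad\text{for a.e. }x\in\{v>0\}.
\end{equation}
Then $J_t(x_0,\{v>\ell\sqrt{\tau_0}\})\le\frac12J_t(x_0,\R^n)$ for every $x_0\in\R^n$.
\end{lemma}

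\begin{proof}
Take $x_0=0$, and let $\Gamma$ be the density of $J_t(0,\cdot)$:
\[
\Gamma(x)=\int(2\pi r)^{-n/2}e^{-|x|^2/(2r)}k_t(r)\dd r,\qquad k_t(r):=r^{-1-\sigma/2}\one_{\{r>t\}}.
\]

\emph{Step 1: two properties of the weight.} The convolution $k_t*k_{\tau_0}$ vanishes for $r\le t$. Elsewhere it is at most $(r/2)^{-1-\sigma/2}(\|k_t\|_1+\|k_{\tau_0}\|_1)$. Hence, for $f\ge0$,
\begin{equation}\label{G1}
\iint\Gamma(x)f(y)\,J_{\tau_0}(x,\dd y)\dd x\le C\tau_0^{-\sigma/2}\int\Gamma f .
\end{equation}

Next write $\log\Gamma=G(|x|^2)$. Clearly $0\le-G'\le1/(2t)$. A change of variables shows that $|x|^{n+\sigma}\Gamma(x)$ increases with $|x|$, so also $-G'(\zeta)\le(n+\sigma)/(2\zeta)$. Thus $|G'(\zeta)|\le Cn/(nt+\zeta)$.

Let $y=x+\sqrt\tau Z$ with $\tau\le\tau_0$, and let $Z_e$ be the component of $Z$ along $x$. Then
\[
\big||y|^2-|x|^2\big|\le2\sqrt\tau|x||Z_e|+\tau|Z|^2,\qquad nt+|x|^2\le2(1+Z_e^2)(nt+|y|^2).
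\]
Using $nt+|x|^2\ge2\sqrt{nt}\,|x|$, we find
\[
|\delta\log\Gamma|\le C(1+Z_e^2)\Big(\sqrt{\frac{\tau}{\tau_0}}\,|Z_e|+\frac\tau{\tau_0}\frac{|Z|^2}n\Big).
\]
Set $\lambda:=1/(\ell\sqrt{\tau_0})$ and $\Delta:=|\delta b|+\lambda^{-1}|\delta\log\Gamma|$. We conclude that
\begin{equation}\label{G2}
\EE\,\Delta^p\le C\ell^p\tau^{p/2}\qquad\text{for }\tau\le\tau_0 .
\end{equation}

We now test with $\eta:=\Gamma\,\Phi(v)$, where $\Phi(z):=(e^{\lambda z}-1)_+$. This is admissible because $\Gamma$ is bounded and Lipschitz. Put $I:=\int_{\{v>0\}}\Gamma e^{\lambda v}$, and split $J=(J-J_{\tau_0})+J_{\tau_0}$.

\emph{Step 2: short jumps.} By symmetry, it suffices to bound the contribution of pairs with $\delta\eta>0$ and $\delta u>0$. For them $v(x)>0$ and $\delta v<\delta b$. We claim that
\begin{equation}\label{pair}
\delta u\le\Delta,\qquad \delta\eta\le\lambda\Delta\,\Gamma(x)e^{\lambda v(x)}.
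\end{equation}
We will use that $\delta\Gamma\le\Gamma(x)|\delta\log\Gamma|$.

If $v(y)\le v(x)$, then $\delta u\le\delta b$. The second bound follows from $\delta\eta=\Gamma(x)\,\delta(\Phi(v))+\Phi(v(y))\,\delta\Gamma$.

If $v(y)>v(x)$, then $\Gamma(x)/\Gamma(y)>\Phi(v(y))/\Phi(v(x))\ge e^{-\lambda\delta v}$, which gives the first bound. The second follows from $\delta\eta\le\Phi(v(x))\,\delta\Gamma$.

By \eqref{pair} and \eqref{G2}, the short jumps contribute to $\cE(u,\eta)$ at most
\[
C\lambda\ell^p\tau_0^{(p-\sigma)/2}I=C\ell^{p-1}\tau_0^{(p-1-\sigma)/2}I\le C\ell^{p-1}N(\tau_0)\,I.
\]

\emph{Step 3: long jumps.} Their contribution equals $\iint\eta(x)\,a\,\phi(\delta u)J_{\tau_0}(x,\dd y)\dd x$. Since $\delta u=\delta b+(\delta v)_--(\delta v)_+$, inequality \eqref{alg} yields
\[
a\,\phi(\delta u)\le C|\delta b|^{p-1}+C(\delta v)_-^{p-1}-c(\delta v)_+^{p-1}.
\]
By \eqref{N}, the first term contributes at most $C\ell^{p-1}N(\tau_0)I$. For the second we use
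\[
\eta(x)(\delta v)_-^{p-1}\le C\lambda^{1-p}\,\Gamma(x)\,e^{\lambda v(y)}\one_{\{v(y)>0\}}
\]
and \eqref{G1}, obtaining $C\lambda^{1-p}\tau_0^{-\sigma/2}I\le C\ell^{p-1}N(\tau_0)I$. By \eqref{gain}, the third contributes at most $-cK_0\ell^{p-1}N(\tau_0)\int\eta$.

Finally, the datum contributes at most $\ell^{p-1}I\le C\ell^{p-1}N(\tau_0)I$. Altogether,
\[
cK_0\int\eta\le CI\le C\int\eta+C\int\Gamma .
\]
For $K_0$ large this gives $\int\eta\le\frac12\int\Gamma$. Since $\eta\ge\Gamma$ on $\{v>1/\lambda\}$, the lemma follows.
\end{proof}

In the rest of this section and in the next one, we assume one of the following:
\begin{itemize}
\item $\beta<1$, $X$ is arbitrary, and $\omega:=1$;
\item $\beta\ge1$, $X=\R^n$, $\Omega$ is a ball, and $\omega:=\omega_n$.
\end{itemize}

\begin{prop}\label{propE}
Let $\chi$ be a cut-off for $\Omega$. There is $c_*\in(0,\frac14]$ such that the following holds with $\eps:=c_*\omega$. Let $u$ be a bounded supersolution in $\Omega$ with datum $\eps^{p-1}$. Let $g$ be bounded, with $g\le u$ a.e.\ and $[g]_1\le\eps$. If $E\subset\{u\ge g+\frac12\}$ is a Borel set, then
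\[
u\ge g+\eps\big(S_1\one_E-\tfrac13-\chi\big)\qquad\text{a.e. in }X.
\]
\end{prop}

\begin{proof}
Let $h:=S_1\one_E$ and $b:=g+\eps(h-\frac14-\chi)$. By Lemma~\ref{lemS}(i), $[b]_1\le\ell:=C_1\eps$ for some $C_1\ge1$. Outside $\Omega$ we have $b\le g\le u$, and on $E$ we have $u-b\ge\frac14$. Where $b>u$ we must have $h>\frac14$. Hence, by Lemma~\ref{lemS}(iii),
\begin{equation}\label{seeE}
J_{1/8}(x,E)\ge c\qquad\text{for a.e. }x\in\{b>u\}.
\end{equation}

If $\beta<1$, the left side in the hypothesis of Lemma~\ref{lemC} is therefore at least $c$. The right side is at most $C\eps^{p-1}$ by \eqref{N}. Thus $u\ge b$ for small $c_*$.

Now let $\beta\ge1$, and set $v:=b-u$ and $H(t):=t^{\beta/2}N(t/n)^{1/(p-1)}$. Define $t_j:=2^{-j}t_0$, where $t_0:=c_1\omega_n^{2/\beta}$ and $c_1\le\frac18$. We claim that $c_1$ can be fixed so that $\sum_jH(t_j)$ is below any prescribed constant, while
\begin{equation}\label{t0}
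N(t_0/n)^{1/(p-1)}\le C(c_1)/\omega_n .
\end{equation}
If $\beta>1$, then $t_0=c_1n^{1-\beta}$ and $H(t)\asymp\sqrt t\,n^{(\beta-1)/2}$. So $\sum_jH(t_j)\le C\sqrt{c_1}$, and the left side of \eqref{t0} is comparable to $(c_1n^{-\beta})^{(1-\beta)/2}$. If $\beta=1$, both assertions follow from
\[
N(t_j/n)\le C(1+\log n)\big(1+j+\log(1/c_1)\big).
\]

We construct an increasing sequence of levels $k_j\ge0$ such that
\begin{equation}\label{half}
J_{t_j}(x,\{v>k_j\})\le\tfrac12J_{t_j}(x,\R^n)\qquad\text{for every }x.
\end{equation}
By \eqref{seeE} and \eqref{t0}, condition \eqref{gain} holds with $t=t_0$ once $c_*$ is small in terms of $c_1$. Lemma~\ref{lemG} then gives \eqref{half} with $k_0:=\ell\sqrt{t_0/n}$.

Assume \eqref{half} for some $j$, and let $H_j:=C_2\ell H(t_{j+1})$. If $v(x)>k_j+H_j$, then
\[
\int(\delta v)_+^{p-1}J_{t_j}(x,\dd y)\ge\frac1\sigma H_j^{p-1}t_j^{-\sigma/2}\ge K_0\ell^{p-1}N(t_{j+1}/n),
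\]
provided $C_2=C_2(s,p,\Lambda)$ is large. So Lemma~\ref{lemG} applies to $b-k_j-H_j$ with $t=t_{j+1}$. It gives \eqref{half} for $k_{j+1}:=k_j+H_j+\ell\sqrt{t_{j+1}/n}$.

Since $\sqrt{t/n}\le CH(t)$, we get $\sup_jk_j\le C\eps\sum_jH(t_j)\le\eps/12$ by the choice of $c_1$. The normalized kernels $J_t(x,\cdot)/J_t(x,\R^n)$ are dilates of one radially decreasing probability density. Hence \eqref{half} and Lebesgue's differentiation theorem show that $\{v>\eps/12\}$ is a null set. This is the assertion.
\end{proof}

\section{Proof of the H\"older estimate}\label{sec4}

\begin{prop}\label{propH}
Let $\chi$ and $\eps$ be as in Proposition~\ref{propE}. Let $u$ be a solution in $\Omega$ with datum $\eps^{p-1}$ and $|u|\le\frac12$. Then $u$ agrees a.e.\ on $\{\chi=0\}$ with a function $U$ such that
\[
|U(x)-U(y)|\le18\,d(x,y)^{c\eps}\qquad\text{for all }x,y\in X.
\]
\end{prop}

\begin{proof}
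Let $\mu_k:=(1-\eps/3)^k$ and $t_k:=\vartheta^k$, with $\vartheta\in(0,1)$ to be chosen. We construct bounded functions $g_k^\pm$ such that
\begin{equation}\label{ind}
g_k^-\le u\le g_k^+\ \text{ a.e.},\qquad g_k^+-g_k^-=\mu_k+6(1-\mu_k)\chi,\qquad[g_k^\pm]_{t_k}\le\eps\mu_k .
\end{equation}
Start with $g_0^\pm:=\pm\frac12$. Given $g_k^\pm$, let $E:=\{u\ge(g_k^-+g_k^+)/2\}$ and $h:=S_{t_k}\one_E$. Define
\[
g_{k+1}^-:=g_k^-+\eps\mu_k\big(h-\tfrac13-\chi\big),\qquad g_{k+1}^+:=g_k^+-\eps\mu_k\big(1-h-\tfrac13-\chi\big).
\]
The identity in \eqref{ind} for $k+1$ is immediate.

We have $u-g_k^-\ge\mu_k/2$ on $E$, and $g_k^+-u\ge\mu_k/2$ on $X\setminus E$. After rescaling by $t_k$, the function $u/\mu_k$ is a solution with datum $t_k^{\sigma/2}\mu_k^{1-p}\eps^{p-1}$. This is at most $\eps^{p-1}$ if $\vartheta^{\sigma/2}\le2^{1-p}$. Also $[\chi]_{t_k}\le[\chi]_1$. So Proposition~\ref{propE} applies to $(u/\mu_k,\,g_k^-/\mu_k,\,E)$ and to $(-u/\mu_k,\,-g_k^+/\mu_k,\,X\setminus E)$. It gives $g_{k+1}^-\le u\le g_{k+1}^+$.

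By \eqref{scale} and Lemma~\ref{lemS}(i), $[g_{k+1}^\pm]_{t_{k+1}}\le C\vartheta^{s/4}\eps\mu_k\le\eps\mu_{k+1}$ if $\vartheta$ is small. This proves \eqref{ind}, with $\vartheta$ independent of $\eps$.

Since $|g_{k+1}^--g_k^-|\le\frac43\eps\mu_k$, the functions $g_k^-$ converge uniformly to a limit $U$, and $|U-g_k^-|\le4\mu_k$. By \eqref{ind}, $U=u$ a.e.\ on $\{\chi=0\}$. Let $\alpha:=2\eps/(3\log(1/\vartheta))$, so that $\mu_k\le t_k^{\alpha/2}$. If $\sqrt{t_{k+1}}<d(x,y)\le\sqrt{t_k}$, then
\[
|U(x)-U(y)|\le8\mu_k+\eps\mu_k\le18\mu_{k+1}\le18\,d(x,y)^\alpha .
\]
If $d(x,y)>1$, we use that $g_0^-$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmH}]
By translation and dilation, take $x_0=0$ and $R=\sqrt n$. Let $M:=\|u\|_{L^\infty(B_R)}$, $M':=M+\Tail(u;0,R)$, and $\tilde u:=\max\{-M,\min\{u,M\}\}$. By \eqref{trunc} and \eqref{tail}, $\tilde u$ is a solution in $\Omega:=B_{3R/4}$ with datum $(CM')^{p-1}$. Take $\chi(x):=\min\{1,4(|x|-R/2)_+/R\}$ and apply Proposition~\ref{propH} to $\eps\tilde u/(CM')$.
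\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmI}{\rm(i)}]
Apply Proposition~\ref{propH} with $\Omega=X$ and $\chi\equiv0$ to the function $u/(2\|u\|_\infty+\eps^{-1}\|f\|_\infty^{1/(p-1)})$.
\end{proof}

\section{Proof of the weak Harnack inequality}\label{sec5}

\begin{prop}\label{propW}
Let $\beta<1$, $0<q<p-1$, and let $\chi$ be a cut-off for $\Omega$. Let $u\ge0$ in $X$ be a supersolution in $\Omega$ with datum $C_0(k^{p-1}+u^{p-1})$, where $k\ge0$ is a constant. Then, for a.e.\ $x\in\{\chi=0\}$ and every $x_0$ with $d(x,x_0)\le1$,
\[
\big(S_1(u^q)(x_0)\big)^{1/q}\le C\,(u(x)+k),
\]
where $C$ also depends on $q$ and $C_0$.
\end{prop}

\begin{proof}
Choose $\theta\in(0,1]$ so small that $1/\bar q:=(1+\theta)(\theta+\frac1{p-1})<1/q$, and put $M:=1+\frac1{\theta(p-1)}$. For $\lambda>0$ let
\[
h:=S_1\one_{\{u\ge\lambda\}},\qquad g:=h^\theta,\qquad b:=\eps\lambda\,(g-\chi)_+^M-k,
\]
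with $\eps\le\frac12$ to be fixed. Then $[b]_1<\infty$, $b\le u$ outside $\Omega$, and $u-b\ge\lambda/2$ on $\{u\ge\lambda\}$. By Lemma~\ref{lemS}(iii),
\[
\int(u-b)_+^{p-1}(y)\,J(x,\dd y)\ge c\lambda^{p-1}h(x).
\]
By convexity, $\delta b\le\eps\lambda Mg(x)^{M-1}|\delta(g-\chi)|$. Since $g^{(M-1)(p-1)}=h$, Lemma~\ref{lemS}(i) and \eqref{N} give
\[
\int(\delta b)_+^{p-1}J(x,\dd y)\le C(\eps\lambda)^{p-1}h(x).
\]
If $b(x)>u(x)$, then $h(x)>0$ and $u(x)+k\le\eps\lambda h(x)^{1/(p-1)}$. So the datum at $x$ is also at most $C(\eps\lambda)^{p-1}h(x)$. For small $\eps$, independent of $\lambda$, Lemma~\ref{lemC} now gives $u\ge b$ a.e.

Use this for all $\lambda=2^j$, $j\in\mathbb Z$, together with Lemma~\ref{lemS}(ii). For a.e.\ $x\in\{\chi=0\}$ we obtain
\[
u(x)+k\ge\eps\lambda\,h(x)^{\theta+\frac1{p-1}}\ge c\,\lambda\,\big(S_1\one_{\{u\ge\lambda\}}(x_0)\big)^{1/\bar q}.
\]
This bounds $u$ in weak $L^{\bar q}$ of the probability measure $f\mapsto S_1f(x_0)$. Since $q<\bar q$, the claim follows.
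\end{proof}

Theorem~\ref{thmI}(ii) is the case $\Omega=X$, $\chi\equiv0$, $x_0=x$, because $w\ge c$ on $[\frac12,1]$.

\begin{proof}[Proof of Theorem~\ref{thmW}]
We may take $x_0=0$ and $r=\sqrt n$. Let $k:=(r/R)^\beta\Tail(u_-;0,R)$. By \eqref{trunc} and \eqref{tail}, $u_+$ is a supersolution in $\Omega:=B_{3r/2}\subset B_{3R/4}$ with datum $C(k^{p-1}+u_+^{p-1})$. Proposition~\ref{propW} with $\chi(x):=\min\{1,2(|x|-r)_+/r\}$ gives
\[
\big(S_1(u_+^q)(0)\big)^{1/q}\le C\operatorname*{ess\,inf}_{B_1}u+Ck .
\]
The measure $f\mapsto S_1f(0)$ is rotation invariant. Under it, $|y|^2/n$ has density $\zeta\mapsto\EE[w(\zeta/Y)/Y]$, where $Y=|Z|^2/n$. The probability that $\frac23\le Y\le\frac32$ is bounded below uniformly in $n$. So this density is at least $c$ on $[\frac14,1]$, and the theorem follows.
\end{proof}

\section{Proof of optimality}\label{sec6}

Throughout this section $\beta\ge1$, $\kappa:=\sqrt\Lambda>1$, and $n$ is large. Let $\bar\beta:=\min\{\beta,2\}$, and fix $\gamma\in(0,\bar\beta)$ and $\eps\in(0,\frac18)$; constants may depend on both. With $C_0$ large and $c_0$ small, to be chosen, set
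\[
D:=\begin{cases}c_0(\log n)^{1/(p-1)}&\text{if }\beta=1,\\ n^{(\frac12-2\eps)(\bar\beta-1)}&\text{if }\beta>1,\end{cases}\qquad\qquad\alpha:=C_0D^{-\gamma}.
\]
We will show that $\alpha_n\le\alpha$. Taking $\gamma$ close to $\bar\beta$ and $\eps$ small then proves Theorem~\ref{thmO}. Since $\alpha\to0$ as $n\to\infty$, we may assume that $\alpha\le\min\{1,(\beta-\gamma)/2\}$.

Let $H:=\{x_n>0\}$, $T(x):=|x|^2/n$ and $\xi(x):=x_n/\sqrt{T(x)}$. Note that $\xi\le\sqrt n$. Our barrier is the $\alpha$-homogeneous function
\[
v:=T^{\alpha/2}(1-\xi^{-\gamma})\quad\text{if }\xi>1,\qquad v:=0\quad\text{otherwise}.
\]
We favour the jumps that increase both $|x|$ and $v$, together with their reverses:
\[
\Sigma:=\big\{(x,y)\in H\times H:\ (v(y)-v(x))(|y|-|x|)>0,\ \ |x-y|\ge n^{\eps-\frac12}\min\{|x|,|y|\}\big\}.
\]
On $H\times H$ let $a:=\kappa+(\kappa^2-\kappa)\one_\Sigma$. Extend $a$ by reflection to pairs in the lower half-space, and put $a:=1$ when $x_ny_n\le0$. Then $a$ is symmetric and $1\le a\le\Lambda$.

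For $\xi(x)>1$ define $I_\tau(x):=\EE\,\phi\big(v(x+\sqrt\tau Z)-v(x)\big)$ and
\begin{align*}
\mathcal Q(x)&:=\kappa\int_0^\infty I_\tau(x)\frac{\dd\tau}{\tau^{1+\sigma/2}}+(\kappa^2-\kappa)\int\one_\Sigma(x,y)\,\phi(v(y)-v(x))\,J(x,\dd y),\\
\mathcal R(x)&:=\int_{\{y_n<0\}}\big(T(x)^{\alpha/2}+T(y)^{\alpha/2}\big)^{p-1}J(x,\dd y).
\end{align*}
Both are homogeneous of degree $\alpha(p-1)-\sigma<0$. To estimate $I_\tau$ we use the following fact.

\begin{lemma}\label{lemA}
Let $G$ be standard normal, and let $W\ge0$ have finite moments of all orders; independence is not assumed. Let $A,r,r'\ge0$. With constants depending only on $p$ and on bounds for the moments of $W$,
\begin{enumerate}
\item[(i)] $\EE\,\phi(AG+r-r'W)\ge0$ if $r'\le c\,r$;
\item[(ii)] $\EE\,\phi(AG-r'W)\ge-Cr'(A+r')^{p-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h>0$ we have $\phi(z)-\phi(z-h)\asymp h(|z|+h)^{p-2}$.

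For (i), normalize $A+r=1$. Then $\EE\phi(AG+r)=\frac12\EE[\phi(AG+r)-\phi(AG-r)]\ge cr$. Subtracting $r'W$ lowers the expectation by at most $Cr'\,\EE[W(|AG+r|+r'W)^{p-2}]\le Cr'$. For $p<2$, the last bound follows from H\"older's inequality, because the law of $AG+r$ has a uniformly bounded density on $[-\frac14,\frac14]$.

For (ii), normalize $A+r'=1$ and argue in the same way, starting from $\EE\phi(AG)=0$. If $p<2$ and $A<\frac12$, use instead $\phi(z)-\phi(z-h)\le Ch^{p-1}$.
\end{proof}

\begin{lemma}\label{lemB}
Given $C_*>0$, we can choose $C_0$ and $c_0$ so that the following holds for all large $n$. If $T(x)=1$ and $\xi:=x_n>1$, then
\[
\mathcal Q(x)\ge C_*\,\xi^{-\gamma(p-1)},\qquad\mathcal R(x)\le C\,\xi^{-\gamma(p-1)},
\]
with $C$ independent of $C_*$. Moreover, $\int_0^\infty(I_\tau(x))_-\,\tau^{-1-\sigma/2}\dd\tau$ is bounded uniformly in such $x$.
\end{lemma}

\begin{proof}
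Let $y=x+\sqrt\tau Z$, $e:=x/|x|$ and $Y:=|Z|^2/n$. The letter $W$ stands for any expression $C(1+|Z\cdot e|+|Z_n|+\sqrt n|Y-1|)^C$. Its moments are bounded uniformly in $n$. We have
\begin{equation}\label{dT}
T(y)-1=2\sqrt{\tau/n}\,Z\cdot e+\tau Y,\qquad|T(y)-1-\tau|\le W(\sqrt\tau+\tau)/\sqrt n .
\end{equation}

\emph{Step 1: short jumps.} We claim that, for $\tau\le\frac14$,
\begin{equation}\label{short}
v(y)-v(x)\ge\sqrt\tau\,\nabla v(x)\cdot Z+\frac\alpha2\tau-W\tau\big(\xi^{-\gamma}+\alpha\tau+\alpha n^{-1/2}\big).
\end{equation}
For $y_n>0$ we have $v(y)\ge\Psi(T(y),y_n)$, with equality at $y=x$, where $\Psi(T,z):=T^{\alpha/2}-T^{(\alpha+\gamma)/2}z^{-\gamma}$. At $(1,\xi)$,
\[
\Psi_T=\frac\alpha2-\frac{\alpha+\gamma}2\xi^{-\gamma},\qquad\Psi_z=\gamma\xi^{-\gamma-1},\qquad\nabla v(x)=\frac{2\Psi_T}{\sqrt n}\,e+\Psi_z\,e_n .
\]
Suppose first that $|T(y)-1|\le\frac12$ and $|y_n-\xi|\le\xi/2$. The first order Taylor term of $\Psi$ is $\sqrt\tau\,\nabla v(x)\cdot Z+\Psi_T\tau Y$. The remainder is at most
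\[
C(\alpha+\xi^{-\gamma})(T(y)-1)^2+C\xi^{-\gamma}\tau Z_n^2 .
\]
So \eqref{short} follows from \eqref{dT}. Otherwise, \eqref{dT} and $\xi^2\le n$ give $1\le W\tau\xi^{-2}\le W\tau\xi^{-\gamma}$. Then \eqref{short} follows from $v(y)-v(x)\ge-1$ and $|\nabla v(x)\cdot Z|\le W$.

By Lemma~\ref{lemA}(i) and \eqref{short}, we can fix $\tau_1\in(0,\frac14]$ such that, for $C_0$ and $n$ large,
\begin{equation}\label{plateau}
I_\tau(x)\ge0\qquad\text{if }\tau\le\tau_1\text{ and }\xi\ge D.
\end{equation}
Here we used that $\xi\ge D$ means $\xi^{-\gamma}\le\alpha/C_0$.

\emph{Step 2: three error terms.} Let $\tau\ge\tau_1$. If $T(y)\ge1$ and $y_n\ge\xi/2$, then $v(x)-v(y)\le\xi(y)^{-\gamma}\le W(\sqrt\tau/\xi)^\gamma$. If $T(y)<1$, then $1\le W/n$ by \eqref{dT}. If $y_n<\xi/2$, then $1\le(2\sqrt\tau|Z_n|/\xi)^\gamma$. In all cases $v(x)-v(y)\le W(\sqrt\tau/\xi)^\gamma$. Since $\gamma<\beta$,
\begin{equation}\label{long}
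\int_{\tau_1}^\infty\EE\,(v(x)-v(y))_+^{p-1}\frac{\dd\tau}{\tau^{1+\sigma/2}}\le C\xi^{-\gamma(p-1)}.
\end{equation}

If $y_n<0$, then $1\le\sqrt\tau|Z_n|/\xi$. We use the power $\sigma+1$ of this inequality for $\tau\le1$, and the power $\gamma(p-1)$ for $\tau\ge1$. Since $\alpha+\gamma\le(\beta+\gamma)/2$, this gives the bound for $\mathcal R$.

The integrand in the second term of $\mathcal Q$ is at least $-1$, and it is negative only if $|y|<|x|$. In that case $|x-y|\ge n^\eps/2$, and hence $e\cdot(y-x)/|y-x|\le-n^{\eps-1/2}/4$. This spherical cap has normalized measure at most $\exp(-n^{2\eps}/32)$. So the negative part of that integral is at most
\begin{equation}\label{inward}
Cn^{\sigma/2}\exp(-n^{2\eps}/32)\le C\xi^{-\gamma(p-1)}.
\end{equation}

\emph{Step 3: the case $\xi\ge D$.} Let $\tau\in[1,2]$. With probability at least $\frac12$ we have $\frac32\le T(y)\le4$ and $y_n\ge\xi/2$. On this event
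\[
v(y)\ge(3/2)^{\alpha/2}(1-C\xi^{-\gamma})\ge1+c\alpha\ge v(x)+c\alpha,
\]
provided $C_0$ is large. Together with \eqref{plateau}, \eqref{long} and \eqref{inward}, this gives
\[
\mathcal Q(x)\ge c\alpha^{p-1}-C\xi^{-\gamma(p-1)}\ge(cC_0^{p-1}-C)\,\xi^{-\gamma(p-1)}.
\]
We now fix $C_0$ so that the last factor in parentheses is at least $C_*$. From here on, constants may depend on $C_0$.

\emph{Step 4: the case $1<\xi<D$.} Now $\alpha\le C_0\xi^{-\gamma}$ and $\xi\le n^{1/2-2\eps}$. Therefore $|\nabla v(x)|\asymp\xi^{-\gamma-1}$, and \eqref{short} gives
\begin{equation}\label{short2}
v(y)-v(x)\ge\sqrt\tau\,|\nabla v(x)|\,G-W\tau\xi^{-\gamma},\qquad G:=\frac{\nabla v(x)\cdot Z}{|\nabla v(x)|}.
\end{equation}
By Lemma~\ref{lemA}(ii), $I_\tau(x)\ge-C\xi^{-\gamma(p-1)}\tau(\sqrt\tau/\xi+\tau)^{p-2}$ for $\tau\le\tau_1$. Splitting the integral at $\tau=\xi^{-2}$, we obtain
\begin{equation}\label{loss}
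\int_0^{\tau_1}(I_\tau(x))_-\frac{\dd\tau}{\tau^{1+\sigma/2}}\le C\xi^{-\gamma(p-1)}Q_n,\qquad Q_n:=\begin{cases}1&\text{if }\beta<2,\\ D^{(\beta-2)(p-1)}\log n&\text{if }\beta\ge2.\end{cases}
\end{equation}

The gain comes from $\Sigma$. Let $4n^{2\eps-1}\le\tau\le n^{3\eps-1}$, so that $\sqrt\tau\,\xi\le n^{-\eps/2}$. The event on which $G\ge1$ and $|Z\cdot e|+|Z_n|+\sqrt n|Y-1|\le C$ has probability at least $c$, if $C$ is large. On this event, for large $n$,
\[
|x-y|=\sqrt{\tau nY}\ge n^\eps,\qquad T(y)>1,\qquad v(y)-v(x)\ge c\sqrt\tau\,\xi^{-\gamma-1},
\]
by \eqref{dT} and \eqref{short2}. In particular $(x,y)\in\Sigma$. Combining this with \eqref{long}, \eqref{inward} and \eqref{loss}, we get
\[
\mathcal Q(x)\ge\big(cD^{1-p}M_n-CQ_n\big)\,\xi^{-\gamma(p-1)},\qquad M_n:=\int_{4n^{2\eps-1}}^{n^{3\eps-1}}\tau^{\frac{(1-\beta)(p-1)}2}\frac{\dd\tau}\tau .
\]
If $\beta=1$, then $M_n\ge c\log n$ and $Q_n=1$, so it suffices to take $c_0$ small. If $\beta>1$, then
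\[
M_n\ge c\,n^{(\frac12-\eps)(\beta-1)(p-1)},\qquad D^{p-1}Q_n\le n^{(\frac12-2\eps)(\beta-1)(p-1)}\log n,
\]
so it suffices to take $n$ large.

The last assertion of the lemma follows from \eqref{plateau}, \eqref{long} and \eqref{loss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmO}]
Let $L\ge2$, and let $\tilde v:=\zeta v$, where $0\le\zeta\le1$ is a smooth compactly supported function equal to $1$ on $B_L$. For $n>p$ we have $\tilde v\in W^{1,p}(\R^n)\subset W^{s,p}(\R^n)$. Let $x^*$ be the reflection of $x$ in $\partial H$. Let $u$ be the unique minimizer of $\cE(u,u)$ among the functions in $W^{s,p}(\R^n)$ equal to $\tilde v(x)-\tilde v(x^*)$ outside $B_1$. Then $u$ is a bounded weak solution in $B_1$, and it is odd in $x_n$ by uniqueness.

For $x,y\in H$ put $k:=j_n\,a(x,y)|x-y|^{-n-\sigma}$ and $k^*:=j_n|x-y^*|^{-n-\sigma}$. Then $k\ge\kappa k^*$. For odd functions,
\[
\cE(u,u)=\iint_{H\times H}\big(|u(x)-u(y)|^p\,k+|u(x)+u(y)|^p\,k^*\big).
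\]
Replacing $u$ by $|u|$ in $H$ does not increase this quantity. Hence $u\ge0$ in $H$.

Let $\rho>0$ and $\eta:=(\tilde v-u-\rho)_+\one_H$. Its support is a compact subset of $\overline B_1\cap\{\xi>1\}$. Testing the equation with the odd extension of $\eta$ gives
\[
0=\frac12\iint_{H\times H}\phi(\delta u)\,\delta\eta\;k+\iint_{H\times H}\phi(u(x)+u(y))\,\eta(x)\,k^* .
\]
Since $\kappa>1$, we have $\phi(A+B)\le\kappa\,\phi(B-A)+CA^{p-1}$ for all $A,B\ge0$. Inserting this and symmetrizing, we obtain
\[
0\le\frac12\iint_{H\times H}\phi(\delta u)\,\delta\eta\;(k-\kappa k^*)+C\iint_{H\times H}u(x)^{p-1}\eta(x)\,k^* .
\]
Now $\phi(\delta u)\,\delta\eta\le\phi(\delta\tilde v)\,\delta\eta$ on $H\times H$, and $u\le v$ where $\eta>0$. So we may replace $u$ by $\tilde v$. The terms containing $k^*$ are then at most $C\int\eta\,\mathcal R$.

Next we add the pairs with one point outside $H$, with coefficient $\kappa$. Their contribution is nonnegative, because $\tilde v$ and $\eta$ vanish outside $H$. This yields
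\[
0\le\frac\kappa2\iint\phi(\delta\tilde v)\,\delta\eta\,J(x,\dd y)\dd x+(\kappa^2-\kappa)\iint_\Sigma\phi(\delta\tilde v)\,\eta(x)\,J(x,\dd y)\dd x+C\int\eta\,\mathcal R .
\]
In the first term we replace $J$ by $J_t$, use symmetry to replace $\frac12\delta\eta$ by $\eta(x)$, and let $t\to0$. The last assertion of Lemma~\ref{lemB} justifies the limit. Replacing $\tilde v$ by $v$ changes the inner integrals by a quantity $o_L(1)$, which tends to zero as $L\to\infty$, uniformly in $x\in B_1$. Hence
\[
0\le\int\eta\,\big(-\mathcal Q+C\mathcal R+o_L(1)\big).
\]

Choose $C_*$ large in Lemma~\ref{lemB}. By homogeneity and $\xi\le\sqrt n$, the function $\mathcal Q-C\mathcal R$ is then bounded below on $B_1\cap\{\xi>1\}$ by a positive number depending on $n$. Fixing $L$ large, independently of $\rho$, we conclude that $\eta=0$ for every $\rho>0$. Thus $u\ge v$ in $B_1\cap H$.

By Theorem~\ref{thmH}, $u$ is continuous in $B_1$. It is odd, so $u(0)=0$. On the other hand,
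\[
u(re_n)\ge n^{-\alpha/2}(1-n^{-\gamma/2})\,r^\alpha\qquad\text{for }0<r<1.
\]
Therefore $u$ is not H\"older continuous near the origin with any exponent larger than $\alpha$, and $\alpha_n\le\alpha$ for all large $n$. The remaining dimensions are covered by enlarging the constant in Theorem~\ref{thmO}.
\end{proof}

\end{document}
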